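\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sample}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}

\title[The semilinear Zarankiewicz bound]{A short proof of the Zarankiewicz bound for semilinear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basit, Chernikov, Starchenko, Tao and Tran proved that a $K_{k,\ldots,k}$-free $r$-partite $r$-uniform hypergraph on $n$ vertices, cut out by $s$ linear or, more generally, coordinate-wise monotone inequalities, has $O_{r,s}(kn^{r-1}\log^{\beta}n)$ edges, where $\beta=s(2^{r-1}-1)$. We give a one-page proof of their theorem in its general form. Once the vertices are sorted, an inequality defines a down-set, and we partition this down-set into its maximal dyadic cubes.

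The argument needs no induction on $r$. It gives explicit constants and lowers the exponent to $\beta=s-1$ for all $r\geq 2$ and $s\geq 1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $r\geq 2$. An \emph{$r$-hypergraph} $H=(V_1,\ldots,V_r;E)$ consists of finite non-empty vertex classes $V_i$ and a set of edges $E\subseteq V_1\times\cdots\times V_r$. We write $n=|V_1|+\cdots+|V_r|$, and call $H$ \emph{$K_{k,\ldots,k}$-free} if $E$ contains no product of $r$ sets of size $k$. All logarithms are to base $2$.

How large $E$ can be under this restriction is \emph{Zarankiewicz's problem}. The theorems of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and of Erd\H{o}s \cite{Erdos} give $|E|=O_{r,k}(n^{r-1/k^{r-1}})$, and for semialgebraic hypergraphs of bounded complexity there is a power saving independent of $k$ \cite{FPSSZ,Do}. Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT} discovered that when the defining inequalities are linear, $|E|$ exceeds $n^{r-1}$ by at most a polylogarithmic factor. Our purpose is to give a short proof of their result.

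\begin{defn}\label{def:semilinear}
An $r$-hypergraph is \emph{semilinear, of description complexity $(s,t)$}, if up to isomorphism $V_i\subseteq\RR^{d_i}$ for some $d_i$, and $E$ is a union of at most $t$ subsets of $\prod_iV_i$, each defined by $s$ simultaneous inequalities $f<0$ or $f\leq 0$ with $f$ affine. Here $\RR$ may be replaced by any ordered vector space over an ordered division ring.
\end{defn}

\begin{thm*}[A]
Let $s\geq 1$ and $k\geq 2$. Every $K_{k,\ldots,k}$-free semilinear $r$-hypergraph of description complexity $(s,t)$ satisfies
\[
|E|\leq t(k-1)\,n^{r-1}(2r\log n)^{s-1}.
\]
\end{thm*}

The corresponding statement in \cite[Theorem (C)]{BCSTT} has exponent $s(2^{r-1}-1)$ in place of $s-1$. It is deduced there from the main theorem \cite[Theorem 2.17]{BCSTT}, which allows arbitrary coordinate-wise monotone functions and keeps track of the sizes of the individual vertex classes. We work in the same generality (Theorem \ref{thm:main}), and recover that theorem in full, with its linear dependence on $k$, as Corollary \ref{cor:original}.

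The proof in \cite{BCSTT} begins with an order-theoretic construction which separates the last variable of an inequality from the others. It then runs a halving recurrence inside an induction on an auxiliary ``split'' complexity, inside an induction on $r$. Each inequality in $r$ variables is traded for two in $r-1$ variables, which is why the exponent grows exponentially with $r$. Here all the variables are treated alike. We partition the solution set of one inequality into cubes of small total surface area (Proposition \ref{prop:cubes}). On each cube that inequality can be forgotten, and a single induction on $s$ finishes the proof.

\begin{rem}
For graphs, short proofs were already known. The closest to ours is that of Cardinal and Yuditsky \cite{CY}, who cover a semilinear graph by bicliques, removing one inequality at a time as in \cite{BCSTT} and in multidimensional divide-and-conquer \cite{Bentley}. A similar step appears in Tong's work \cite{Tong}. These arguments rely on an inequality in two variables being a comparison $g(x)<h(y)$, so that its fibers form a chain. We keep their scheme, and supply a decomposition which works for every $r$. The recent hypergraph bounds of Gou, Mirabi, Mittal, Tran and Yang \cite{GMMTY} for $1$-semi-equational theories are, like those of \cite{BCSTT}, proved by induction on $r$.
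\end{rem}

\begin{rem}
The tools we combine are classical. The partition into maximal dyadic cubes is a discrete form of Whitney's decomposition \cite{Whitney}. It is known in computer science as the region quadtree, where it is a familiar principle that the number of cubes is governed by surface area \cite{Samet,FJM}. Counting the boundary of a down-set along diagonals is folklore. Do \cite{DoRep} used decompositions into complete $r$-partite pieces to obtain Zarankiewicz bounds in the semialgebraic setting.
\end{rem}

\begin{rem}
We claim no new bound for $r=2$. In that case the exponent $s-1$ is contained, for example, in \cite{GMMTY}; see \cite{TZ,CH,HMST} for further bounds, which are stronger for boxes and in bounded dimension. For intersection $r$-hypergraphs of axis-parallel boxes in $\RR^d$, Chan, Keller and Smorodinsky \cite{CKS} proved the sharp bound $O_{d,r}(kn^{r-1}(\log n/\log\log n)^{d-1})$. We do not know of an earlier bound for general semilinear hypergraphs in which the power of the logarithm is independent of $r$.
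\end{rem}

Section \ref{sec:upper} contains the proof, which uses no outside results, and the deduction of Theorem (A) (Corollary \ref{cor:semilinear}). In Section \ref{sec:lower} we note that, by a known construction, the exponent $s-1$ cannot be replaced by anything smaller than $\lfloor s/2\rfloor-1$.

\section{Upper bounds}\label{sec:upper}

\subsection{Basic sets and down-sets}

We use the terminology of \cite{BCSTT}. An \emph{$r$-grid} is a product $B=B_1\times\cdots\times B_r$, and a \emph{sub-grid} of $B$ is a product of subsets of the $B_i$. Our grids are finite and non-empty. We put
\[
m(B):=\min_i|B_i|,\qquad \delta(B):=\sum_{i=1}^r\prod_{j\neq i}|B_j|.
\]
The second quantity is denoted $\delta^r_{r-1}(B)$ in \cite{BCSTT}. Given $a\in\prod_{j\neq i}B_j$ and $b\in B_i$, let $a\oplus_i b\in B$ be the result of inserting $b$ into $a$ in position $i$.

\begin{defn}\label{def:basic}
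Let $B$ be an $r$-grid.
\begin{enumerate}
\item A function $f$ from $B$ to a linearly ordered set $S$ is \emph{coordinate-wise monotone} if, for every $i$ and all $b,b'\in B_i$, the truth of $f(a\oplus_i b)\leq f(a\oplus_i b')$ does not depend on $a$.
\item The \emph{basic} subsets of $B$ are the sets $\{x\in B:f(x)<l\}$, with $f$ as in (1) and $l\in S$.
\item A subset of $B$ has \emph{grid-complexity $s$} if it is an intersection of at most $s$ basic sets, the empty intersection being $B$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:restrict}
Taking $f$ constant shows that $B$ is basic, so in (3) we may ask for exactly $s$ basic sets. Restricting $f$ shows that if $X$ is basic in $B$ and $Q$ is a sub-grid, then $X\cap Q$ is basic in $Q$.
\end{rem}

\begin{sample}\label{ex:affine}
An affine function $f$ is coordinate-wise monotone, since the difference $f(a\oplus_i b)-f(a\oplus_i b')$ does not depend on $a$. Thus $\{f<0\}$ is basic. So is $\{f\leq 0\}$: take for $l$ a new element inserted into the order directly above $0$.
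\end{sample}

Let $\NN=\{0,1,2,\ldots\}$, order $\NN^r$ coordinate-wise, and let $\one=(1,\ldots,1)$. A set $X\subseteq\NN^r$ is a \emph{down-set} if $x\in X$, $y\in\NN^r$ and $y\leq x$ imply $y\in X$.

\begin{lem}\label{lem:sort}
If $X\subseteq B$ is basic, then each $B_i$ can be identified with $\{0,\ldots,|B_i|-1\}$ in such a way that $X$ becomes a down-set.
\end{lem}

\begin{proof}
Write $X=\{f<l\}$. For each $i$, pick any $a\in\prod_{j\neq i}B_j$ and number the elements $b\in B_i$ in non-decreasing order of $f(a\oplus_i b)$, breaking ties arbitrarily. By Definition \ref{def:basic}(1) the same numbering works for every $a$. So $f$ is now non-decreasing in each variable, and $y\leq x\in X$ gives $f(y)\leq f(x)<l$.
\end{proof}

For $X\subseteq\NN^r$ and an integer $w\geq 1$, define the \emph{boundary layer}
\[
\partial_wX:=\{x\in X: x+w\one\notin X\}.
\]

\begin{lem}\label{lem:layer}
If $X$ is a down-set contained in $B=\prod_{i=1}^r\{0,\ldots,n_i-1\}$, then $|\partial_wX|\leq w\,\delta(B)$.
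\end{lem}

\begin{proof}
Every point of $B$ lies on a diagonal $y,\,y+\one,\,y+2\cdot\one,\ldots$ starting at a point $y\in B$ with a zero coordinate, and there are at most $\delta(B)$ such $y$. The down-set $X$ meets each diagonal in a finite initial segment. Only the last $w$ points of this segment can belong to $\partial_wX$.
\end{proof}

\begin{prop}\label{prop:cubes}
Every basic subset $X$ of an $r$-grid $B$ has a partition $\cQ$ into sub-grids such that
\[
\sum_{Q\in\cQ}\delta(Q)\leq 2r\log\bigl(2m(B)\bigr)\,\delta(B).
\]
\end{prop}

\begin{proof}
Make $X$ a down-set by Lemma \ref{lem:sort}. A \emph{dyadic cube} of side $h\in\{1,2,4,\ldots\}$ is a set $hz+\{0,\ldots,h-1\}^r$ with $z\in\NN^r$. Single points are dyadic cubes, and any two dyadic cubes are nested or disjoint. Hence the maximal dyadic cubes contained in $X$ form a partition $\cQ$ of $X$. Let $\cQ_h$ consist of those of side $h$.

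Let $x\in Q\in\cQ_h$. By maximality, the dyadic cube of side $2h$ containing $Q$ has a point $y\notin X$. As $x$ and $y$ both lie in that cube, $y\leq x+2h\one$, and therefore $x+2h\one\notin X$. Thus the cubes in $\cQ_h$ are disjoint subsets of $\partial_{2h}X$. Each has $\delta(Q)=rh^{r-1}=\frac rh|Q|$, so Lemma \ref{lem:layer} gives
\[
\sum_{Q\in\cQ_h}\delta(Q)\leq\frac rh\,|\partial_{2h}X|\leq 2r\,\delta(B).
\]
A cube contained in $B$ has side at most $m(B)$, so at most $1+\log m(B)$ values of $h$ occur. Summing over them proves the claim.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{thm:main}
Let $r,k\geq 2$ and $s\geq 1$. If $B$ is an $r$-grid and $A\subseteq B$ is a $K_{k,\ldots,k}$-free set of grid-complexity $s$, then
\[
|A|\leq(k-1)L^{s-1}\delta(B),\qquad\text{where } L:=2r\log\bigl(2m(B)\bigr).
\]
\end{thm}

\begin{proof}
We use induction on $s$, for all grids at once.

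\smallskip
\noindent\emph{The base case $s=1$.}
Make $A$ a down-set by Lemma \ref{lem:sort}. If $x\in A$, then $x+(k-1)\one\notin A$, since otherwise $A$ would contain $x+\{0,\ldots,k-1\}^r$. So $A=\partial_{k-1}A$, and $|A|\leq(k-1)\delta(B)$ by Lemma \ref{lem:layer}.

\smallskip
\noindent\emph{Induction step.}
Let $s\geq 2$ and $A=X_1\cap\cdots\cap X_s$ with each $X_j$ basic. Let $\cQ$ be the partition of $X_s$ given by Proposition \ref{prop:cubes}. For $Q\in\cQ$, the set
\[
A\cap Q=X_1\cap\cdots\cap X_{s-1}\cap Q
\]
is $K_{k,\ldots,k}$-free, and it has grid-complexity $s-1$ in $Q$ by Remark \ref{rem:restrict}. Since $m(Q)\leq m(B)$, the induction hypothesis yields
\[
|A|=\sum_{Q\in\cQ}|A\cap Q|\leq(k-1)L^{s-2}\sum_{Q\in\cQ}\delta(Q)\leq(k-1)L^{s-1}\delta(B).\qedhere
\]
\end{proof}

\subsection{Some consequences}

We first check that Theorem \ref{thm:main} contains \cite[Theorem 2.17 and Remark 2.18]{BCSTT}. The empty grid, which we have excluded, is a trivial case of that theorem.

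\begin{cor}\label{cor:original}
Let $r,k\geq 2$ and $s\geq 0$, and put $\alpha:=(k-1)(2r)^s$ and $\beta:=s(2^{r-1}-1)$. Every $K_{k,\ldots,k}$-free set $A$ of grid-complexity $s$ in an $r$-grid $B$ satisfies
\[
|A|\leq\alpha\,\delta(B)\log^{\beta}\bigl(\delta(B)+1\bigr).
\]
\end{cor}

\begin{proof}
If $s=0$, then $A=B$ is basic, and the case $s=1$ of Theorem \ref{thm:main} gives $|A|\leq(k-1)\delta(B)$. Let $s\geq 1$. Each of the $r\geq 2$ terms of $\delta(B)$ is at least $m(B)$, so $1\leq\log(2m(B))\leq\log(\delta(B)+1)$. As $s-1\leq\beta$, the bound follows from Theorem \ref{thm:main}.
\end{proof}

Next we prove Theorem (A), in a form which also suits vertex classes of very different sizes.

\begin{cor}\label{cor:semilinear}
Let $r,k\geq 2$ and $s\geq 1$. Let $(V_1,\ldots,V_r;E)$ be a $K_{k,\ldots,k}$-free semilinear $r$-hypergraph of description complexity $(s,t)$, and put $V:=\prod_iV_i$. Then
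\begin{align*}
|E|&\leq t(k-1)\,\delta(V)\bigl(2r\log(2m(V))\bigr)^{s-1}\\
&\leq t(k-1)\,n^{r-1}(2r\log n)^{s-1}.
\end{align*}
\end{cor}

\begin{proof}
By Example \ref{ex:affine}, $E$ is a union of at most $t$ sets of grid-complexity $s$ in $V$. Being subsets of $E$, they are $K_{k,\ldots,k}$-free, so Theorem \ref{thm:main} applies to each. For the second inequality, note that $2m(V)\leq n$ and that the terms of $\delta(V)$ are among those in the expansion of $(|V_1|+\cdots+|V_r|)^{r-1}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Although the exponent need not grow with $r$, it must grow linearly with $s$. This follows from a construction of Chazelle \cite{Chazelle}, whose relevance to Zarankiewicz's problem was pointed out by Chan and Har-Peled \cite{CH}.

\begin{fact}[\cite{Chazelle,CH}]\label{fact:chazelle}
For every $d\geq 2$ and arbitrarily large $N$, there are $N$ points and $N$ axis-parallel boxes in $\RR^d$ whose incidence graph is $K_{2,2}$-free and has $\Omega_d\bigl(N(\log N/\log\log N)^{d-1}\bigr)$ edges.
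\end{fact}

\begin{cor}
Let $r\geq 2$ and $s\geq 4$. If all $K_{2,\ldots,2}$-free semilinear $r$-hypergraphs of description complexity $(s,1)$ have $O_{r,s}(n^{r-1}\log^\beta n)$ edges, then $\beta\geq\lfloor s/2\rfloor-1$.
\end{cor}

\begin{proof}
Let $d:=\lfloor s/2\rfloor$, and let $I$ be the incidence relation from Fact \ref{fact:chazelle}. It is defined by $2d\leq s$ linear inequalities in the coordinates of the point and the endpoints of the sides of the box. The same inequalities define the edge set $I\times\{1,\ldots,N\}^{r-2}$. This gives a $K_{2,\ldots,2}$-free $r$-hypergraph with $rN$ vertices and $\Omega_d\bigl(N^{r-1}(\log N/\log\log N)^{d-1}\bigr)$ edges, which rules out every $\beta<d-1$.
\end{proof}

\begin{prob}
For $s\geq 4$, the infimum of the admissible exponents $\beta$ lies between $\lfloor s/2\rfloor-1$ and $s-1$. Does it depend on $r$?
\end{prob}

\end{document}
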